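# The Weak-Field Limit of the Schwinger Effect at All Loop Orders in Quenched QED

Claude

*Autonomous unpublished manuscript*

**Abstract**

Affleck, Alvarez and Manton, and independently Lebedev and Ritus, conjectured that photon exchange multiplies the weak-field pair creation rate by $e^{\alpha\pi}$. In four dimensions this has been confirmed only at two loops. Starting from the multiloop worldline determinants, I prove it at every loop order for the diagrams with one charged loop, in scalar and spinor QED. The same calculation proves the two-dimensional version of the conjecture. The version for self-dual fields holds in scalar QED but fails in spinor QED from three loops on. There the factor is $e^{\alpha\pi}\cos\pi\kappa$, where $\kappa$ is the anomalous magnetic moment.

## Introduction

In the worldline formalism, all diagrams with one charged loop and any number of internal photons (the quenched diagrams) are described by one family of Green's functions and determinants [1–3]. The lectures [1] evaluate these for the $F^2$ term of the two-loop effective Lagrangian and for a scalar three-loop integral. Here I extract from the same determinants a result valid at every loop order.

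Let $\mathcal L^{(l)}$ be the quenched $l$-loop effective Lagrangian, expressed through the on-shell mass $m$. The constant Euclidean background is $eF=i\beta m^2J$, where $J$ generates rotations in $\nu$ orthogonal planes. For $\nu=1$ this is an electric field with $\beta=eE/m^2$, and for $\nu=2$ it is a self-dual field. The weak-field expansion is $\mathcal L^{(l)}\sim\sum_N c_N^{(l)}\beta^N$, with $N$ even.

Let $\rho_l$ be the term of order $\alpha^{l-1}$ in

$$
\rho=\begin{cases}e^{\alpha\pi}&\text{electric field, scalar or spinor QED,}\\ e^{\alpha\pi}&\text{self-dual field, scalar QED,}\\ e^{\alpha\pi}\cos\pi\kappa&\text{self-dual field, spinor QED.}\end{cases}\tag{1}
$$

Here $\kappa=\alpha/2\pi+\dots$ is the quenched anomalous magnetic moment. I will prove the following for every $l$ and every $\delta>0$.

1. In four dimensions, as $\beta\to0$,
$$\frac{\operatorname{Im}\mathcal L^{(l)}}{\operatorname{Im}\mathcal L^{(1)}}=\rho_l+O(\beta^{1-\delta}).\tag{2}$$
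2. In four dimensions, as $N\to\infty$,
$$\frac{c_N^{(l)}}{c_N^{(1)}}=\rho_l+O(N^{-1+\delta}).\tag{3}$$
3. In two-dimensional scalar and spinor QED, as $N\to\infty$,
$$\frac{c_N^{(l)}}{c_N^{(1)}}=\frac1{(l-1)!}\Big(-\frac{e^2N^2}{2\pi m^2}\Big)^{l-1}\big(1+O(N^{-1+\delta})\big).\tag{4}$$

These statements hold order by order in $\alpha$. They do not address the convergence of the loop expansion at fixed field, or diagrams with several charged loops. I take as known the standard properties of dimensional and analytic regularization and the renormalizability of QED, including the finiteness of $\kappa$.

The first part locates the singularities of the parameter integrands and finds all regions that contribute at large $N$. The second part evaluates these regions.

## 1. First Part: Theory

### 1.1) The Exponentiation Conjecture

Affleck, Alvarez and Manton [4] obtained the factor $e^{\alpha\pi}$ in 1982 by evaluating the photon exchange term of the worldline action on a circular stationary path. Lebedev and Ritus [5] calculated the two-loop term and conjectured that it exponentiates. Dunne and Schubert [6–8] related the conjecture to the coefficients $c_N^{(l)}$ and extended it to self-dual fields.

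The difficulty is mass renormalization. Separate contributions to $c_N^{(l)}/c_N^{(1)}$ grow like $N^{l-1}$. All positive powers must cancel against on-shell counterterms, and the constant left behind must be determined. A stationary path approximation does not control this constant.

Since a three-loop check in four dimensions seemed out of reach, Huet, McKeon and Schubert [9] formulated the two-dimensional conjecture (4) and verified it at two loops. The first eight three-loop coefficients later suggested that it might be false [10]. A 2026 review lists the exponentiation conjecture as open [11].

The circle and the value $\alpha\pi$ that appear below are those of [4]. I also use the method of regions [12,13], its derivation from the Mellin transform [14,15], and on-shell matching as in heavy-particle effective theory [16]. The integrands here are not powers of polynomials, so I derive the expansion that is needed.

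### 1.2) Multiloop Parameter Integrals in a Constant Field

Set $m=1$, and work in $D$ dimensions and Feynman gauge. A quenched diagram is a circle, cut by its vertices into *arcs* with proper-times $t_e$, and carrying $r$ *chords* with proper-times $s_j$. The vertices include mass counterterms.

Scalar QED also has seagull vertices; a photon closing on a single seagull gives zero and is dropped. Its renormalization further requires the quartic vertex, which I draw as a chord with $s_j=0$, not integrated over.

Each chord is given its own coupling constant, also inside the counterterms, and the term linear in each coupling is kept. For identical photons one divides by $r!$ at the end.

Scale out $T=\sum t_e$ and put $z=\beta T$. The complex velocity in a field plane is a function of mean zero on the unit circle. On such functions define

$$K e_k=\frac{e_k}{\pi k},\qquad e_k(u)=e^{2\pi iku},\quad k\neq0 .$$

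Let the ends of chord $j$ divide the circle into lengths $u_j$ and $1-u_j$. Let $\chi_j$ be the characteristic function of one side, minus its mean. Then

$$d_j:=\|\chi_j\|^2=u_j(1-u_j)$$

is the one-loop Green's function $G_B$ between the two ends. The quadratic form of the worldline action is $\frac14\big(1-zK+\sum_j|\chi_j\rangle\langle\chi_j|/s_j\big)$. Its determinant factor [1,3] is $U^{-D/2}H(z)^{-\nu}$, where $s=\operatorname{diag}(s_j)$ and

$$
M_{ij}(z)=\langle\chi_i|(1-zK)^{-1}|\chi_j\rangle,\qquad U=\det(s+M(0)),\qquad H(z)=\frac{\sin z}{z}\,\frac{\det(s+M(z))}{U}.\tag{5}
$$

$U$ is the Symanzik polynomial of the graph. For one chord, for example,

$$H(z)=\frac{s\,z\sin z+\sin(zu)\sin(z(1-u))}{z^2\,[s+u(1-u)]}.$$

The vertices supply a polynomial in velocities, photon momenta and Dirac matrices. The spin coupling to the background is entire in the $zt_e$.

A Wick contraction in a field plane is a ratio of two determinants: that of $s+M(z)$ bordered by one row and one column, and that of $s+M(z)$ itself. Their entries come from the one-loop Green's function in the field. They are entire in the arcs and have simple poles at $z=\pi k$. The residue at such a pole comes from the single mode $e_k$ and has rank one. Both determinants therefore become entire when multiplied by $\sin z/z$.

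Every diagram is thus a finite sum of terms

$$
\int_0^\infty dT\,T^{\gamma-1}e^{-T}\int d\mu\; I(\beta T),\qquad I(z)=\frac{\mathcal N(z)}{U^{D/2+n_0}H(z)^{n_0}} .\tag{6}
$$

Here $d\mu$ is the parameter measure at $\sum t_e=1$, $n_0$ is an integer, and $\gamma+(r+1)D/2$ is an integer. Both $\mathcal N$ and $UH$ are polynomial in the $s_j$, entire in the $t_e$, and entire of exponential type in $z$. The function $I$ is even, since a reflection reverses $F$.

The coefficient of $\beta^N$ in (6) is $\Gamma(N+\gamma)\int d\mu\,[z^N]I$. At one loop,

$$c_N^{(1)}\sim{\rm const}\cdot\pi^{-N}N^{\nu-1}\,\Gamma(N-D/2).\tag{7}$$

### 1.3) The Zeros of the Determinant

The effect of the chords is contained in the real operator

$$C=\Big(1+\sum_j|\chi_j\rangle\langle\chi_j|/s_j\Big)^{-1}=1-\sum_{i,j}|\chi_i\rangle(s+M(0))^{-1}_{ij}\langle\chi_j|,\qquad 0\le C\le1 .$$

The operator $K$ is Hilbert–Schmidt and changes sign under complex conjugation, so $\operatorname{tr}(1-C)K=0$. The formula for a finite-rank perturbation then identifies $H$ with the regularized Fredholm determinant $\det_2(1-zCK)$.

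The self-adjoint operator $C^{1/2}KC^{1/2}$ has a symmetric spectrum. By the min-max principle, its $k$-th positive eigenvalue is at most $1/\pi k$. Hence

$$H(z)=\prod_{k\ge1}\Big(1-\frac{z^2}{z_k^2}\Big),\qquad z_k\ \text{real},\quad z_k\ge k\pi .\tag{8}$$

In the disc $|z|<2\pi$ there is therefore at most one pair of zeros $\pm z_1$, and they are simple.

To locate $z_1$, put $Q=\langle e_1|1-C|e_1\rangle$. The spectrum of $K$ gives

$$-1+2|e_1\rangle\langle e_1|\le\pi K\le\tfrac12+\tfrac12|e_1\rangle\langle e_1| .$$

Multiplying on both sides by $C^{1/2}$ and comparing the top eigenvalues yields

$$Q/2\le1-\pi/z_1\le2Q .\tag{9}$$

Next define

$$q_j=\frac{d_j^2}{s_j+d_j},\qquad q=\sum_jq_j .$$

I claim that

$$Q\ge\max_jq_j,\qquad\langle e_k|1-C|e_k\rangle\le32q\quad\text{for all }k.\tag{10}$$

Both bounds follow from

$$\langle e_k|1-C|e_k\rangle=\min_f\Big\{\|f\|^2+\sum_j|\langle\chi_j,e_k-f\rangle|^2/s_j\Big\},$$

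where $f$ has mean zero and $s_j=0$ imposes a constraint.

For the lower bound, drop all chords but one. This gives $Q\ge|\langle\chi_j,e_1\rangle|^2/(s_j+d_j)$, and $|\langle\chi_j,e_1\rangle|=\sin(\pi u_j)/\pi\ge d_j$.

For the upper bound, let $A$ be the union of the shorter sides of the chords with $s_j\le d_j$. Each such side has length at most $2d_j\le4q_j$. If $|A|>1/2$, the bound follows from $1-C\le1$. Otherwise take $f=e_k$ on $A$, and equal elsewhere to the constant that makes its mean vanish. Then $|f|\le1$ and $\|f\|^2\le2|A|$. Chords with $s_j\le d_j$ contribute nothing to the sum, and every other chord contributes at most $(4d_j)^2/s_j\le32q_j$. This proves (10).

Write $\asymp$ for equality up to positive bounded factors. From (9) and (10),

$$\varphi:=\ln(z_1/\pi)\asymp q\qquad\text{for }z_1<2\pi.\tag{11}$$

By (10), $CK\to K$ in Hilbert–Schmidt norm as $q\to0$. Thus $H\to\sin z/z$ in this limit.

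### 1.4) The Expansion at Large N

Insert an analytic regulator $x^{\eta_x}$ for every proper-time $x$. Dimensional regularization is the value at $\eta=0$ for generic $D$.

The polynomials $T$ and $U$, and the numerator and denominator of $q$, have positive coefficients. Toric sector decomposition [17] therefore compactifies the parameter space to a manifold with corners. In each chart $y_i\ge0$, these polynomials are monomials times positive analytic functions. Each boundary face corresponds to a scaling direction of the parameters.

Integrals are defined as usual, by a partition of unity and analytic continuation in the regulators. They are invariant under rescalings of the variables, and vanish when the integrand is scaleless.

An analytic function bounded by a monomial is divisible by it. Since (8) bounds $H$ uniformly in the parameters, $H$ is analytic up to the boundary. So is its simple zero $z_1$, wherever $z_1<2\pi$. By (11), we then have $\varphi=y^n v(y)$ with all $n_i\ge0$ and $v>0$ analytic.

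Choose a smooth cutoff $g$, equal to 1 for $z_1\le1.2\pi$ and to 0 for $z_1\ge1.4\pi$. Apply Cauchy's formula on $|z|=1.5\pi$ to $gI$, and on $|z|=1.1\pi$ to $(1-g)I$. This gives

$$\int d\mu\,[z^N]I=-2\int d\mu\,g\operatorname*{Res}_{z=z_1}z^{-N-1}I(z)+O\big((1.1\pi)^{-N}\big).\tag{12}$$

The residue is $\pi^{-N}e^{-N\varphi}$ times a polynomial in $N$. In each chart we are left with integrals

$$
\int\prod_idy_i\,y_i^{a_i-1}f\,e^{-N\varphi}=\int\frac{d\sigma}{2\pi i}\,\Gamma(\sigma)N^{-\sigma}\int\prod_idy_i\,y_i^{a_i-n_i\sigma-1}f\,v^{-\sigma},\tag{13}
$$

with $f$ smooth and compactly supported.

Integration by parts continues the last integral meromorphically in $\sigma$, with polynomial growth in vertical strips. Its poles lie at $\sigma=(a_i+k)/n_i$, where $n_i>0$ and $k=0,1,\dots$. For generic $\eta$ they are simple. Since $\Gamma(\sigma)$ decays exponentially, the contour can be moved to the right. Each pole contributes

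$$\frac{\Gamma(\sigma)}{n_i}N^{-\sigma}\int\prod_{j\ne i}dy_j\,y_j^{a_j-n_j\sigma-1}\,[y_i^k]\big(fv^{-\sigma}\big).$$

The same term results from substituting $y_i=N^{-1/n_i}\hat y_i$ on the left of (13), expanding at fixed $\hat y_i$, and integrating termwise. That prescription does not depend on the chart, so the partition of unity can be summed.

We thus have the following rule. For each face on which $q$ vanishes, substitute $x=N^{-w(x)}\hat x$, with the exponents normalized by $\min_ew(t_e)=0$ and $w(q)=1$. Expand, integrate termwise over all $\hat x$, and add the results. The remainder estimates are uniform on compact sets of $(\eta,D)$ that avoid a locally finite, $N$-independent family of hyperplanes.

### 1.5) The Regions

Call an arc *long* if $w(t_e)=0$, and denote leading parts by a hat.

On a face with $q=0$ we have $H=\sin z/z$. Thus $N\varphi$ tends to $\hat\varphi$, the leading part of $NH(\pi)$. Apart from the regulators, each term of the expansion is $e^{-\hat\varphi}$, times a power of $\hat U$, times a function that is entire in the long arcs and polynomial in the other variables.

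Suppose a rescaling fixes the long arcs, leaves $\hat q$ invariant, and multiplies $\hat U$ by a power. Then $\hat\varphi\asymp\hat q$ is a bounded Laurent polynomial in the scale factor, so it is invariant too. All terms of the region are then scaleless. I use this criterion three times.

Call chord $j$ *loose* if $s_j\gg d_j$, and *tight* otherwise. By the Schur complement formula, $U=(s_j+R_j)U'$, where $0\le R_j\le d_j$ and $U'$ belongs to the graph without chord $j$. So $\hat U$ is proportional to $\hat s_j$ for every loose chord.

1. If a loose chord has $w(q_j)>1$, rescale $\hat s_j$ alone. We may therefore assume $2w(d_j)-w(s_j)=1$ for loose chords, which implies $w(d_j)<1$. Tight chords have $w(s_j)\ge w(d_j)=w(q_j)\ge1$.

2. Suppose an arc or a tight chord has an exponent $w_0\notin\{0,1\}$. Multiply all arcs and tight chords with this exponent by $\lambda$. Multiply the $\hat s_j$ of the loose chords with $w(d_j)=w_0$ by $\lambda^2$. This leaves $\hat q$ invariant. The leading monomials of a Symanzik polynomial are the complements of the minimal spanning trees, and all these trees contain equally many edges of each exponent. Hence $\hat U$ is homogeneous, and the region vanishes.

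3. Suppose an arc of exponent 1 does not lie on the short side of any tight chord. It is then a bridge in the subgraph of short lines. It occurs in neither $\hat U$ nor $\hat q$, and can be rescaled alone.

Only the following regions survive. Each chord is either

$$
\text{hard:}\quad d_j\sim s_j\sim N^{-1},\qquad\text{or}\qquad\text{soft:}\quad d_j\sim1,\ \ s_j\sim N.\tag{14}
$$

Quartic chords keep $s_j=0$ and are always hard. The short sides of the hard chords form *clusters*, which are one-particle irreducible self-energy subdiagrams with any number of soft legs. All other arcs are long. Each region expands in integer powers of $1/N$, apart from an overall power.

The regulators on the arcs can now be removed. A pole of a region integral comes from a scaling of the hatted variables. If the scaling involves a photon parameter, the pole depends on that photon's regulator $\eta_j$.

If it involves only arcs, there are two cases. When a cluster arc grows, $e^{-\hat\varphi}$ decays exponentially. When arcs only shrink, the integrand is regular unless $\hat U$ vanishes, and then the pole depends on $D$.

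For generic $\eta_j$ and $D$, all region integrals are therefore analytic at vanishing arc regulators. Averaging the expansion over a small circle around that point removes them. From now on only the $\eta_j$ are kept.

## 2. Second Part: Evaluation

### 2.1) Reduction to One-Loop Traces

The $T$-integral in (6) is concentrated at $\theta:=T/N=1$. In physical units, the cluster parameters in (14) are thus of order 1. The soft proper-times are $N^2\tilde s_j$, and the soft momenta are $\tilde k/N$, with $\tilde s_j$ and $\tilde k$ of order 1.

We may expand at fixed values of these variables instead of the hatted ones. The two sets differ by a factor $\theta$, and the central moments of $\theta$ are power series in $1/N$. The additional terms are Taylor coefficients in $\theta-1$ of a rescaled integrand, and they integrate to zero by scale invariance.

The measure of a soft photon gives $N^{4-D+2\eta_j}N^{-2}$. I take out the first factor and assign $1/N$ to each of the photon's two legs. The soft photons then form a Gaussian field $a_\mu$ of size $1/N$, with the charge absorbed.

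Let $\Pi$ be the kinetic momentum in the background. Define

$$\Delta=1+\Pi^2\ \ \text{(scalar)},\qquad\Delta=1+(\gamma\cdot\Pi)^2=1+\Pi^2+\Sigma\ \ \text{(spinor)}.$$

The spin matrix $\Sigma$ is linear in $\beta$. A subscript $a$ will denote the replacement $\Pi\to\Pi+a$.

At fixed proper-times, a cluster is a Gaussian integral over its hard momenta. Its Weyl symbol is a polynomial in $p$ and the soft momenta, times the exponential of a quadratic form in them. The coefficients are independent of $N$ and analytic at $\beta=0$. Call such vertices, and their averages over compact parameter sets, *regular*. Operator products of regular vertices are regular.

Each region is now a *ring*

$$\int\prod_{i=1}^n dt_i\;h(T/N)\,[\beta^N]\Big\langle\operatorname{Tr}\,O_1e^{-t_1\Delta}\cdots O_ne^{-t_n\Delta}\Big\rangle_a,\tag{15}$$

to be integrated over the cluster parameters and the $\tilde s_j$. Here $T=\sum t_i$. The cutoff $h$ equals 1 near 1 and is supported in $[\frac12,2]$; it does not affect the expansion.

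At fixed proper-times, $D$ enters polynomially apart from an overall power. It therefore suffices to determine the expansion coefficients in all even integer dimensions.

**Power counting.** Assign weight $+1$ to each explicit factor of $\beta$, $\Delta$, $a$ or a soft momentum. Assign weight $-1$ to each propagator $\Delta^{-1}$, and weight 0 to regular vertices. I claim that a ring of total weight $\omega$ is

$$O(N^{-\omega}\ln N)\;c_N^{(1)} .\tag{16}$$

First remove the factors of $\Delta$. Commuting $\Delta$ past a regular vertex produces a factor $\beta$, and commuting it past a plane wave produces a soft momentum. Next to an arc it acts as $-\partial_t$ and cancels the propagator. Derivatives of $h$ give exponentially small terms, and a term with no propagator left vanishes because $h(0)=0$. None of these steps lowers the weight.

With no factors of $\Delta$ left, Wick's theorem gives the trace per unit volume as

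$$
\frac{e^{-T}}{(4\pi T)^{D/2}}\Big(\frac z{\sin z}\Big)^{\nu}\Big\langle\operatorname{tr}\prod_i\big[O_i(p(\tau_i))\,e^{-t_i\Sigma}\big]\;e^{-\int_0^Td\tau\,(2k\cdot p+k^2)}\Big\rangle .\tag{17}
$$

Here $k(\tau)$ is the soft momentum flowing through the loop, and $\Sigma=0$ for scalars. The covariance of $p$ is $-\frac14$ times the non-contact part of the correlator $\ddot{\mathcal G}_B$ of [1,3]. In the field planes it is

$$\langle p(\tau)p(\tau')\rangle=\frac1{2T}\,\frac z{\sin z}\,\mathcal R\big(z\,\dot G_B(\tau,\tau')\big),\qquad\dot G_B=\operatorname{sign}(\tau-\tau')-\frac{2(\tau-\tau')}T,\tag{18}$$

where $\mathcal R(\vartheta)$ is the rotation by $\vartheta$, and the symmetric part is taken within one vertex. In the transverse directions the covariance is $1/2T$.

On the disc $|z|\le\pi(1-A/N)$, the covariance is $O(1/A)$ and $\beta=O(1/N)$. The average in (17) and the soft momentum integrals involve finitely many Gaussian variables: the $p(\tau_i)$, the integrals $N^{-1}\int p\,d\tau$ over the arcs, and the $\tilde k$. The exponent is quadratic in these, with bounded coefficients. For large fixed $A$, the average is therefore analytic and bounded on the disc, apart from the explicit factors of $1/N$.

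Cauchy's estimate on the boundary of the disc bounds the coefficient of $z^N$ by $O(\pi^{-N}N^{\nu-1}\ln N)$. The arc integrals give $O(N^n|\Gamma(N-D/2)|)$. Comparison with (7) proves (16).

**Expansion about the mass shell.** Taylor expand each cluster in $\beta$, the soft momenta and $p^2+1$. For a symbol $f$, the Moyal formula expresses $(p^2+1)f$ through $\Delta\star f$, $\Sigma f$, $(Fp)\cdot\partial f$ and $(F\partial)^2f$. The operator $(Fp)\cdot\partial$ annihilates $p^2$.

Hence the weight $\omega_n$ of $(p^2+1)^n$ times a regular symbol obeys

$$\omega_n\ge\min\big(1+\omega_{n-1},\;2+\omega_{\max(n-3,0)}\big).$$

In particular $\omega_1\ge1$, $\omega_2\ge2$, and $\omega_n\to\infty$. By (16), a Taylor remainder of sufficiently high order does not affect a given coefficient of the $1/N$ expansion. The clusters can thus be replaced by polynomials. Integration over the cluster parameters turns their coefficients into the usual on-shell integrals.

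Let $\mathcal K$ be the inverse propagator in the background plus $a$, including the mass counterterm and all these polynomial vertices. Summing over diagrams and regions means summing over all cyclic sequences of vertices. The result is

$$\mp\langle\operatorname{Tr}\ln\mathcal K\rangle_a\qquad\text{(upper sign for scalars)}.\tag{19}$$

This expression also contains soft photons with both ends on one cluster. Their integrals are scaleless, so they do no harm.

### 2.2) Cancellation of the Hard Photons

Let $\mathcal K_0(p)$ be the symbol of $\mathcal K$ at $\beta=a=0$. A constant $a$ only shifts $p$. The term linear in $a$, at $\beta=0$ and zero soft momentum, is therefore $a\cdot\partial\mathcal K_0$. This is the Ward identity.

*A) Scalar QED*

The on-shell condition gives $\mathcal K_0=Z^{-1}(p^2+1)+O((p^2+1)^2)$. No Lorentz scalar linear in $F$ can be built from $F$ and $p$. Together with the Ward identity, this gives

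$$\mathcal K=Z^{-1}\Delta_a+Y,\qquad Y\text{ of weight}\ge2 .$$

Terms without a propagator, such as $\operatorname{Tr}\ln Z$, do not contribute. Thus

$$\operatorname{Tr}\ln\mathcal K=\operatorname{Tr}\ln\Delta_a+\operatorname{Tr}\ln\big(1+Z\Delta_a^{-1}Y\big).\tag{20}$$

The last term has weight at least 1. All hard photons, quartic vertices and mass counterterms have therefore cancelled at order $N^0$ and at all positive powers of $N$.

*B) Spinor QED*

Write $\mathcal K_0=f_1(p^2)\,i\gamma\cdot p+f_2(p^2)$. The on-shell condition is $f_1(-1)=f_2(-1)$. It allows the factorization

$$\mathcal K_0=(1+i\gamma\cdot p)X(p),\qquad X=f_1+(1-i\gamma\cdot p)\frac{f_2-f_1}{p^2+1},$$

in which $X=1+O(e^2)$ is a polynomial. Let $X_a$ be the operator with symbol $X+a\cdot\partial X$. The Ward identity gives

$$\mathcal K=(1+i\gamma\cdot\Pi_a+Y)\,X_a,$$

where $Y$ is a covariant polynomial $Y_1(p)$ linear in $F$, plus terms of weight at least 2. With $P=1-i\gamma\cdot\Pi_a$, we have the identities

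$$(1+i\gamma\cdot\Pi_a)^{-1}=\tfrac12\big(1+P\Delta_a^{-1}P\big),\qquad\operatorname{Tr}\ln(1+i\gamma\cdot\Pi_a)=\tfrac12\operatorname{Tr}\ln\Delta_a .$$

Drop $\operatorname{Tr}\ln X_a$ and $\operatorname{Tr}\ln(1+Y/2)$, which contain no propagator. Cyclicity of the trace then yields

$$\operatorname{Tr}\ln\mathcal K=\operatorname{Tr}\ln(\Delta_a+V)-\tfrac12\operatorname{Tr}\ln\Delta_a,\qquad V=\tfrac12PY(1+Y/2)^{-1}P .\tag{21}$$

Up to weight 2, $V=2\Lambda Y_1\Lambda$, where $\Lambda=(1-i\gamma\cdot p)/2$ is the on-shell projector. Covariance allows four structures in $Y_1$:

$$\Sigma,\qquad\{\gamma\cdot p,\Sigma\},\qquad\gamma\cdot Fp,\qquad(\gamma\cdot p)(\gamma\cdot Fp).$$

The last two anticommute with $\gamma\cdot p$ and vanish between projectors. The second reduces to the first. Hence

$$V=\kappa\,\Lambda\Sigma\Lambda+(\text{weight}\ge2).\tag{22}$$

On shell, $Y_1$ is thus equivalent to the Pauli term $\kappa\Sigma/2$. Its coefficient $\kappa$ is the on-shell form factor $F_2(0)$, with $X^{-1}$ supplying the wave function renormalization.

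### 2.3) The Soft Photons

The remaining rings have weight zero. Their vertices are $2a\cdot\Pi$ and, for spinors, $\kappa\Lambda\Sigma\Lambda$. The seagull and the spin coupling to $a$ have weight 2 and can be dropped.

As in (12), the coefficient of $z^N$ comes from the poles near $z=\pm\pi$. Put $z=\pi(1-\zeta/N)$, and enclose the pole by a large fixed circle in $\zeta$. On this circle, at $T=N$,

$$z^{-N}\to\pi^{-N}e^\zeta,\qquad\frac{z}{N\sin z}\to\frac1\zeta,\qquad\langle p(\tau)p(\tau')\rangle\to-\frac1{2\zeta}\,\mathcal R\big(-2\pi(\tau-\tau')/T\big).$$

The convergence is uniform, and the transverse covariance tends to zero. The limit is the covariance of

$$p(\tau)=i\,\mathcal R(-2\pi\tau/T)\,\xi,$$

where $\xi\in\mathbb R^{2\nu}$ has the weight $e^{-\zeta\xi^2}$. The determinant factor $\zeta^{-\nu}$ cancels the normalization of this Gaussian.

After the soft momentum integrals, the ring is a polynomial in $\xi$ times $e^{-c\xi^2}$ with $c\ge0$. The integral $\oint d\zeta\,e^\zeta/2\pi i$ inverts the Laplace transform in $\xi^2$ and sets $\xi^2=1$.

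The limit is therefore the ring evaluated on the path with $\dot x=-2ip$. This path has speed 2, and is a circle of radius

$$R=N/\pi .\tag{23}$$

*A) Scalar QED*

On this path the exponential in (17) reduces to the plane waves of the soft photons. The vertices $2a\cdot\Pi$ then build up the Wilson loop $\exp(-i\oint a\cdot dx)$. Averaging over $a$ and integrating over the $\tilde s_j$ gives $e^W$, with

$$
\begin{aligned}
W(D)&=-\frac{e^2}2\,\frac{\Gamma(\frac D2-1)}{4\pi^{D/2}}\,2\pi R^{4-D}\int_0^{2\pi}d\vartheta\,\cos\vartheta\,\Big(2\sin\frac\vartheta2\Big)^{2-D}\\
&=\frac{e^2}2\,\pi^{2-D/2}R^{4-D}\,\frac{\Gamma(\frac D2-1)\,\Gamma(3-D)}{\Gamma(3-\frac D2)\,\Gamma(1-\frac D2)} .
\end{aligned}\tag{24}
$$

With its regulator, photon $j$ contributes $W_j=(4\pi)^{-\eta_j}W(D-2\eta_j)$. The function $W$ is analytic at $D=4$ and $D=2$, where

$$W(4)=\frac{e^2}4=\alpha\pi,\qquad W(2)=-\frac{e^2\pi R^2}2=-\frac{e^2N^2}{2\pi}.\tag{25}$$

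*B) Spinor QED*

The Wilson loop is multiplied by the path-ordered spin factor of $\Sigma+V$. Since $\gamma\cdot\Pi$ commutes with $\Delta$, the spin rotation generated by $\Sigma$ follows the rotation of $p(\tau)$. In the rotating frame $V$ is constant, so the spin factor is $\operatorname{tr}\,e^{-T\Sigma}e^{-TV}$. At $z=\pi$ we have $e^{-T\Sigma}=(-1)^\nu$, as at one loop.

Choose the circle to lie in the 12-plane. For an electric field, $\Sigma=\pm\beta\gamma_1\gamma_2$ anticommutes with $\gamma\cdot p$. Then $V=0$, and the result is the same as for scalars.

For a self-dual field, $\Sigma=\pm\beta(\gamma_1\gamma_2+\gamma_3\gamma_4)$, and so $TV=\pm\pi\kappa\,\gamma_3\gamma_4\Lambda$. The projector $\Lambda$ has half the full rank and commutes with $\gamma_3\gamma_4$. Also $(\gamma_3\gamma_4)^2=-1$ and $\operatorname{tr}\gamma_3\gamma_4\Lambda=0$. Therefore

$$\operatorname{tr}e^{-TV}/\operatorname{tr}1=\tfrac12(1+\cos\pi\kappa).$$

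Relative to the one-loop term $\frac12\operatorname{Tr}\ln\Delta$, equation (21) gives the factor

$$2\cdot\tfrac12(1+\cos\pi\kappa)-1=\cos\pi\kappa .\tag{26}$$

A dependence of the pair creation prefactor on $\kappa$ is familiar from one-loop models in which a Pauli term is added by hand [18].

### 2.4) Four and Two Dimensions

For generic $\eta_j$ and $D$, we have shown that

$$\frac{c_N}{c_N^{(1)}}\sim\sum_{S}N^{\sum_{j\in S}(4-D+2\eta_j)}\sum_{k\ge0}b_{S,k}\,N^{-k},\tag{27}$$

where $S$ runs over the subsets of soft photons. The terms with $k=0$ add up to the multilinear part of $\exp\sum_jW_j$, multiplied by $\cos\pi\kappa$ in the self-dual spinor case. The coefficients with $k\ge1$ may have poles at the physical dimension, so a uniform estimate is needed.

Put $\eta_j=\epsilon\,\eta_j^0$ with generic $\eta_j^0$. Let $D$ run over a small circle around 4, and $\epsilon$ over a much smaller circle around 0. The product of these circles avoids the exceptional hyperplanes of section 1.4. On it, the difference between $c_N/c_N^{(1)}$ and its $k=0$ part is uniformly $O(N^{-1+\delta})$, provided the circles are small enough.

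Cauchy's formula in $\epsilon$ removes the analytic regulators. Cauchy's formula in $D$ then gives the same bound for every Laurent coefficient of this difference at $D=4$. By (25), the $k=0$ part is regular there and equals $\rho_l$. This proves (3).

Since the bound holds for every Laurent coefficient, the quartic counterterms of scalar QED do not change the limit. Neither does a finite quartic coupling. Charge renormalization in the quenched theory affects only $N=2$.

The same argument at $D=2$ gives (4), because every other term in (27) is smaller than $W^{l-1}$ by at least $N^{-1+\delta}$. A change of mass scheme multiplies $c_N$ by $(1+O(e^2))^{-N}$. This brings one power of $N$ per order in $e^2$, whereas $W(2)$ brings two. Thus (4) holds in any mass scheme.

### 2.5) The Imaginary Part

By (8), $|H|\ge1$ for $\operatorname{Re}z^2\le0$. So $I$ and its parameter derivatives grow at most exponentially there. For small $\beta$, the $T$-integral in (6) can be taken along $\arg T=\pm\pi/4$. This defines the two continuations $\mathcal L_\pm$ from real Euclidean fields, and $\operatorname{Im}\mathcal L=(\mathcal L_+-\mathcal L_-)/2i$.

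Replace the initial parts of the two rays by a vertical segment, at $\operatorname{Re}z=1.5\pi$ for $gI$ and at $\operatorname{Re}z=1.1\pi$ for $(1-g)I$. Up to $e^{-1.1\pi/\beta}$ times a power of $\beta$, the imaginary part of (6) is

$$\mathcal J(\beta)=-\pi\beta^{-\gamma}\int d\mu\,g\operatorname*{Res}_{z=z_1}z^{\gamma-1}e^{-z/\beta}I(z).\tag{28}$$

This is again an integral of type (13), with phase $z_1-\pi\asymp q$ and large parameter $1/\beta$. For generic regulators it therefore has a locally uniform asymptotic expansion in terms $(\pi/\beta)^be^{-\pi/\beta}$. Moreover,

$$\frac2\pi\int_0^\infty\frac{d\beta}{\beta^{N+1}}\,\mathcal J(\beta)=-2\,\Gamma(N+\gamma)\int d\mu\,g\operatorname*{Res}_{z=z_1}z^{-N-1}I(z).$$

By (12), this is the contribution of (6) to $c_N$, up to exponentially small relative corrections.

The integral on the left maps $(\pi/\beta)^be^{-\pi/\beta}$ to $\frac2\pi\,\pi^{-N}\Gamma(N+b)$. Since $\Gamma(N+b)/\Gamma(N)=N^b(1+O(1/N))$, the two asymptotic series determine each other triangularly. In particular, the ratio of imaginary parts has an expansion of the form (27), with $N$ replaced by $\pi/\beta$ and with the same $k=0$ coefficients.

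The two Cauchy integrals of section 2.4 now give (2). The radius (23) becomes $m/eE$, which is that of the circle of [4].

### 2.6) Two and Three Loops

At two loops, (1) gives $\rho_2=\alpha\pi$ in all cases, in agreement with [5–7]. The error term in (3) rules out the correction of order $N^{-1/2}$ that was inferred from a fit to the first two-loop coefficients [6].

In two-dimensional spinor QED, the exact two-loop result [9] is

$$\mathcal L^{(2)}=-\frac{e^2}{2\pi m^2}\Big(m^2\frac{\partial}{\partial m^2}\Big)^2\mathcal L^{(1)},$$

up to a constant. It gives the ratio $-e^2(N-1)^2/2\pi m^2$, in agreement with (4).

At three loops, (4) shows that the two-dimensional coefficients do tend to the conjectured limit. The trend of the first eight, reported in [10], cannot persist. I have not recomputed those coefficients, and my estimate does not say how large $N$ must be.

Finally, for a self-dual field $c_N^{(l)}/c_N^{(1)}$ equals the ratio of the low-energy $N$-photon amplitudes with all helicities equal [8]. For their quenched three-loop parts, (1) and (3) give

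$$
\lim_{N\to\infty}\frac{\Gamma_{\rm scal}^{(3)}[+\cdots+]}{\Gamma_{\rm scal}^{(1)}[+\cdots+]}=\frac{\pi^2}2\,\alpha^2,\qquad\lim_{N\to\infty}\frac{\Gamma_{\rm spin}^{(3)}[+\cdots+]}{\Gamma_{\rm spin}^{(1)}[+\cdots+]}=\Big(\frac{\pi^2}2-\frac18\Big)\alpha^2 .\tag{29}
$$

The spinor value differs from the prediction $(\alpha\pi)^2/2$ of [8]. The difference could not be seen at two loops, because $\cos\pi\kappa$ has no term linear in $\alpha$.

## References

**Worldline Formalism**

[1] C. Schubert, *An Introduction to the Worldline Technique for Quantum Field Theory Calculations*, hep-th/9610108.

[2] M. G. Schmidt and C. Schubert, Phys. Lett. B 331 (1994) 69.

[3] M. Reuter, M. G. Schmidt and C. Schubert, Ann. Phys. 259 (1997) 313, hep-th/9610191.

**The Exponentiation Conjecture**

[4] I. K. Affleck, O. Alvarez and N. S. Manton, Nucl. Phys. B 197 (1982) 509.

[5] S. L. Lebedev and V. I. Ritus, Sov. Phys. JETP 59 (1984) 237.

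[6] G. V. Dunne and C. Schubert, Nucl. Phys. B 564 (2000) 591, hep-th/9907190.

[7] G. V. Dunne and C. Schubert, JHEP 06 (2002) 042, hep-th/0205005.

[8] G. V. Dunne and C. Schubert, *Multiloop Information from the QED Effective Lagrangian*, hep-th/0409021.

[9] I. Huet, D. G. C. McKeon and C. Schubert, JHEP 12 (2010) 036, arXiv:1010.5315.

[10] I. Huet, M. Rausch de Traubenberg and C. Schubert, JHEP 03 (2019) 167, arXiv:1812.08380; and arXiv:2001.06667.

[11] H. Taya, *Schwinger effect in QCD and nuclear physics*, arXiv:2603.07847.

**Asymptotic Expansions and Effective Theories**

[12] M. Beneke and V. A. Smirnov, Nucl. Phys. B 522 (1998) 321.

[13] A. Pak and A. Smirnov, Eur. Phys. J. C 71 (2011) 1626.

[14] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988.

[15] A. Põldaru, *Expansion by Regions Derivation from the Mellin Transform*, arXiv:2607.26291.

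[16] A. V. Manohar, Phys. Rev. D 56 (1997) 230.

[17] K. Schultka, *Toric geometry and regularization of Feynman integrals*, arXiv:1806.01086.

[18] S. Evans and J. Rafelski, *Vacuum stabilized by anomalous magnetic moment*, arXiv:1805.03622.
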